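\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Kl}{\operatorname{Kl}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Partitions weighted by M\"obius convolutions]{The growth exponent of partitions weighted by M\"obius convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_k$ be the $k$-fold Dirichlet convolution of the M\"obius function, and let
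\[
\sum_{n\ge0}p_{\mu_k}(n)z^n=\prod_{m\ge1}(1-z^m)^{-\mu_k(m)}.
\]
Basak, Robles and Zaharescu bounded $\log|p_{\mu_k}(n)|$ from above by $O_B(\sqrt n(\log n)^{-B})$. Using the recent zero-free half-plane for Dirichlet $L$-functions, we replace this by $n^{7/15}$ for every $k$ and all large $n$. We express the exact growth exponent in terms of exponential sums over $\mu_k$. If the supremum $\Theta$ of the real parts of the zeros of Dirichlet $L$-functions is at least $19/24$, this exponent equals $\Theta/(1+\Theta)$. We also prove that $\log(1+|p_{\mu_k}(n)|)$ is not $O(n^{1/3})$, and that $p_{\mu_k}(n)$ has at least $N^{4/15}$ sign changes with $n\le N$ when $N$ is large.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
The logarithm of the number of partitions of $n$ has order $\sqrt n$. When partitions are counted with signs there may be a great deal of cancellation, and its extent reflects the arithmetic of the signs. The following example is due to Basak, Robles and Zaharescu \cite{BRZ}.

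\begin{definition}
A partition is \emph{admissible} if its parts are squarefree and no part $m$ with $\mu(m)=-1$ is repeated. It is \emph{even} or \emph{odd} according to the parity of the number of parts with $\mu(m)=-1$.
\end{definition}

Let $\mathcal E(n)$ and $\mathcal O(n)$ count the even and the odd admissible partitions of $n$. It is shown in \cite{BRZ} that $\mathcal E(n)/\mathcal O(n)\to1$. We study the next question.

\medskip
\noindent\textbf{Question:} \textit{How large is $\mathcal E(n)-\mathcal O(n)$, and how often does it change sign?}
\medskip

For an integer $k\ge1$, define $\mu_k$ by $\sum\mu_k(n)n^{-s}=\zeta(s)^{-k}$, and put
\[
\Psi(z)=\sum_{n=0}^\infty p_{\mu_k}(n)z^n=\prod_{m=1}^\infty(1-z^m)^{-\mu_k(m)},\qquad
S_{\mu_k}(X,\alpha)=\sum_{n\le X}\mu_k(n)\e(n\alpha),
\]
where $|z|<1$ and $\e(x)=\exp(2\pi ix)$. Then $\mathcal E(n)-\mathcal O(n)=p_{\mu_1}(n)$. We treat all $k$ together.

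\subsection{Survey of previous results}
The main partition estimate of \cite{BRZ} is
\begin{equation}\label{eq:BRZ}
\log(1+|p_{\mu_k}(n)|)\ll_B\frac{\sqrt n}{(\log n)^B}\qquad\text{for every }B>0.
\end{equation}
It is proved there for $k=2$, with the remark that the method covers every $k$. On the minor arcs, \cite{BRZ} gives
\[
S_{\mu_2}(X,\alpha)\ll X^{16/17+\varepsilon}+(Xq^{-1/6}+X^{7/8}q^{1/8})(\log X)^3
\]
when $|\alpha-a/q|\le q^{-2}$ and $(a,q)=1$. Dong, Robles, Zaharescu and Zeindler \cite{DRZZ} improved the right side to $X^{6/7+\varepsilon}+(Xq^{-1/4}+X^{3/4}q^{1/4})(\log X)^{5/2}$. In both papers the exponents deteriorate as $k$ grows. See also Robles \cite{Robles} for fractional powers of $\zeta$. For sums over primes, Maynard, Pandey and Radziwi{\l}{\l} \cite{MPR} lowered Vinogradov's exponent $4/5$ to $19/24$. They used the large value estimate of Guth and Maynard \cite{GM}, as extended to characters by Chen, Gupta and Li \cite{CGL}.

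The logarithmic saving in \eqref{eq:BRZ} comes from the Siegel--Walfisz theorem. Let
\[
\Theta=\sup\{\re\varrho:\ L(\varrho,\chi)=0\text{ for some Dirichlet character }\chi\}.
\]
Thus $1/2\le\Theta\le1$, and the generalized Riemann hypothesis (GRH) says that $\Theta=1/2$. A recent preprint of OpenAI \cite[Theorem 1.1]{OAI} proves $\Theta\le7/8$, and Liu \cite{Liu} refined this to
\begin{equation}\label{eq:QRH}
\Theta\le0.87496<7/8.
\end{equation}
A proof of the Riemann hypothesis for $\zeta$ has also been announced, as reported in \cite{Pintz}. We do not use it, and by itself it does not determine $\Theta$.

Baker and Harman \cite{BH} showed that $S_{\mu_1}(X,\alpha)\ll X^{b+\varepsilon}$ uniformly in $\alpha$, where $b=\min\{\Theta+1/4,4/5\}$ if $\Theta\le3/5$, and $b=(1+\Theta)/2$ otherwise. Zhang \cite{Zhang} sharpened this for $1/2<\Theta<4/7$. Inserting $\Theta\le7/8$ into the Baker--Harman bound would replace the right side of \eqref{eq:BRZ} by $n^{15/31+\varepsilon}$ when $k=1$. That route loses half the width of the zero-free strip. We remove this loss for every $k$, and we prove a converse.

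\subsection{Main results}
Our answer to the question above is as follows.

\begin{theorem}\label{thm:race}
For all large $n$ we have $|\mathcal E(n)-\mathcal O(n)|\le\exp(n^{7/15})$. For every $\varepsilon>0$, each of $\mathcal E(n)$ and $\mathcal O(n)$ exceeds the other by more than $\exp(n^{1/3-\varepsilon})$ infinitely often. For all large $N$, their difference has at least $N^{4/15}$ sign changes with $n\le N$.
\end{theorem}

The general results are stated in terms of $\Theta$, so any later bound for $\Theta$ may be inserted. Put
\begin{equation}\label{eq:omega}
\omega=\min\Big\{\frac{19}{24},\ \frac{13+4\Theta}{20}\Big\},\qquad \lambda=\max\{\Theta,\omega\}.
\end{equation}

\begin{theorem}\label{thm:upper}
For every $k\ge1$ and $\varepsilon>0$,
\[
\log(1+|p_{\mu_k}(n)|)\ll_{k,\varepsilon}n^{\lambda/(1+\lambda)+\varepsilon}.
\]
In particular, by \eqref{eq:QRH}, $|p_{\mu_k}(n)|\le\exp(n^{7/15})$ for $n\ge n_0(k)$. On GRH, $\lambda/(1+\lambda)=3/7$.
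\end{theorem}

To describe the true rate of growth, let $\sigma_k$ be the infimum of those $\sigma$ for which $S_{\mu_k}(X,\alpha)\ll X^\sigma$ holds uniformly in $\alpha\in\R$.

\begin{theorem}\label{thm:exact}
Let $k\ge1$, $\varepsilon>0$ and $\kappa_k=\sigma_k/(1+\sigma_k)$.
\begin{enumerate}
\item[(i)] For all large $n$, we have $|p_{\mu_k}(n)|\le\exp(n^{\kappa_k+\varepsilon})$.
\item[(ii)] For each choice of sign, $\pm p_{\mu_k}(n)>\exp(n^{\kappa_k-\varepsilon})$ for infinitely many $n$.
\item[(iii)] For all large $N$, the sequence $p_{\mu_k}(0),\dots,p_{\mu_k}(N)$, with its zero terms omitted, has at least $N^{1/(2+2\sigma_k)-\varepsilon}$ sign changes.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:uniform} below gives $\Theta\le\sigma_k\le\lambda$. Hence the exponent in Theorem \ref{thm:upper} is exact if $\Theta\ge19/24$, and its present numerical value cannot be lowered without widening the zero-free half-plane.

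\begin{corollary}\label{cor:equiv}
Let $k\ge1$ and $19/24\le\theta<1$. The bound $\log(1+|p_{\mu_k}(n)|)\ll_\varepsilon n^{\theta/(1+\theta)+\varepsilon}$ holds for every $\varepsilon>0$ if and only if no Dirichlet $L$-function vanishes in $\re s>\theta$. The bound implies the non-vanishing for every $\theta\ge1/2$.
\end{corollary}

The smallest conceivable exponent is therefore $1/3$. We show that the corresponding bound without $\varepsilon$ is false.

\begin{theorem}\label{thm:endpoint}
We have
\[
\limsup_{n\to\infty}\frac{\log(1+|p_{\mu_1}(n)|)}{n^{1/3}}=\infty,\qquad
\limsup_{n\to\infty}\frac{\log(1+|p_{\mu_k}(n)|)}{n^{1/3}(\log n)^{(k^2-1)/3}}>0\quad(k\ge2).
\]
Moreover, $X^{-1/2}\sup_\alpha|S_{\mu_1}(X,\alpha)|$ is unbounded.
\end{theorem}

We turn to exponential sums. The exponents in the next two theorems do not depend on $k$.

\begin{theorem}\label{thm:minor}
Let $k\ge1$, $X\ge2$, $(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$. For every $\varepsilon>0$,
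\[
S_{\mu_k}(X,\alpha)\ll_{k,\varepsilon}X^\varepsilon\big(X^\omega+Xq^{-1/2}+X^{1/2}q^{1/2}\big).
\]
\end{theorem}

This improves the bounds for $S_{\mu_k}$ in \cite{BRZ,DRZZ} when $X^\delta\le q\le X^{1-\delta}$, for any fixed $\delta>0$. The exponent $19/24$ is obtained by adapting the method of \cite{MPR}.

\begin{theorem}\label{thm:uniform}
For every $k\ge1$ we have $\Theta\le\sigma_k\le\lambda$. In particular, $\sigma_k=\Theta$ if $\Theta\ge19/24$.
\end{theorem}

For $k=1$, the exponent $\lambda$ is smaller than that of Baker and Harman whenever $1/2<\Theta<1$.

\begin{remark}
One expects $\kappa_k=1/3$. We do not prove this, even on GRH, where our results give $1/3\le\kappa_k\le3/7$. By Theorem \ref{thm:exact}, the expected growth of $p_{\mu_k}(n)$ is equivalent to the conjecture that $S_{\mu_k}(X,\alpha)\ll X^{1/2+\varepsilon}$ uniformly in $\alpha$.
\end{remark}

\begin{remark}
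The preprints \cite{OAI,Liu} are used only for the numerical values $7/15$ and $4/15$. With \cite{OAI} alone, these become $7/15+\varepsilon$ and $4/15-\varepsilon$. The preprint \cite{CGL} is used only for the entry $19/24$ in \eqref{eq:omega}. Theorems \ref{thm:exact} and \ref{thm:endpoint} depend on none of the three.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects estimates for Dirichlet polynomials and $L$-functions. Theorems \ref{thm:minor} and \ref{thm:uniform} are proved in Sections \ref{sec:minor} and \ref{sec:major}. Section \ref{sec:partitions} passes between exponential sums and partitions in both directions, and proves Theorems \ref{thm:race}, \ref{thm:upper} and \ref{thm:exact}. Theorem \ref{thm:endpoint} is proved in Section \ref{sec:endpoint}.

\section{Preliminary Lemmas}\label{sec:prelim}
\subsection{Notations}
\begin{itemize}
\item Implied constants may depend on $k$ and $\varepsilon$. We write $A\lessapprox B$ if $A\ll X^\varepsilon B$ for every $\varepsilon>0$.
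\item The condition $n\sim N$ means $N<n\le2N$, and $\|x\|$ is the distance from $x$ to the nearest integer.
\item The principal character is $\chi_0$, and $\tau(\chi)$ is the Gauss sum.
\item For $T\ge1$, a \emph{$(q,T)$-family} $\mathcal X$ is the set of pairs $(\chi,t)$, where $\chi$ is a character modulo $q$ and $t$ lies in a given interval of length $2T$. It carries the measure $\sum_\chi\int dt$.
\end{itemize}

\subsection{Type I and Type II sums}
\begin{lemma}\label{lem:types}
Let $X\ge2$, $(a,q)=1$, $|\alpha-a/q|\le q^{-2}$ and $1\le q,M\le X$. If $|u_m|,|v_n|\le1$, then
\begin{align}
\sum_{m\le M}\min\Big\{\frac Xm,\frac1{\|m\alpha\|}\Big\}&\ll\Big(M+\frac Xq+q\Big)\log X,\label{eq:typeI}\\
\sum_{\substack{mn\le X\\ m,n>M}}u_mv_n\e(mn\alpha)&\ll\Big(\frac XM+\frac Xq+q\Big)^{1/2}X^{1/2}(\log X)^2.\label{eq:typeII}
\end{align}
\end{lemma}
\begin{proof}
See \cite[Chapter 25]{Dav} and \cite[Lemma 13.8]{IK}.
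\end{proof}

\subsection{Dirichlet polynomials}
The mean value theorem \cite[Theorem 6.4]{Mont} states that, on any $(q,T)$-family,
\begin{equation}\label{eq:MVT}
\int_{\mathcal X}\Big|\sum_{n\le N}a_n\chi(n)n^{-it}\Big|^2\ll(qT+N)\sum_{n\le N}|a_n|^2.
\end{equation}

\begin{lemma}\label{lem:LV}
Let $D(\chi,t)=\sum_{n\sim N}a_n\chi(n)n^{-it}$, where $N\ge1/2$ and $|a_n|\le1$. Put $Q=qT$ and $Y=NQ^{1/2}+Q^{4/3}$. Every $(q,T)$-family is a union $\mathcal X_1\cup\mathcal X_2$ with
\[
\int_{\mathcal X_1}|D|^2\ll(NQ)^\varepsilon N^2,\qquad\int_{\mathcal X_2}|D|^4\ll(NQ)^\varepsilon N^2Y.
\]
\end{lemma}
\begin{proof}
If $N<Q^{2/3}$, take $\mathcal X_1$ empty and apply \eqref{eq:MVT} to $D^2$. Suppose that $N\ge Q^{2/3}$. After twisting $a_n$ we may assume that $|t|\le T$. Let $W$ be a set of pairs at which $|D|\ge V$, such that the values of $t$ attached to any one character are $1$-separated. If the characters are primitive, then \cite[Theorem 1.1]{CGL} states that
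\[
|W|\ll Q^\varepsilon\big(N^2V^{-2}+Q^{1/2}N^3V^{-4}+q^{4/3}TN^2V^{-4}+QN^{12/5}V^{-4}\big).
\]
The same bound follows for all characters if we sort them by conductor and absorb the condition $(n,q)=1$ into $a_n$. Now $QN^{2/5}=(NQ^{1/2})^{2/5}(Q^{4/3})^{3/5}\le Y$. Hence the set where $|D|\ge V$ has measure $\ll Q^\varepsilon N^2(V^{-2}+YV^{-4})$. Let $\mathcal X_1$ be the set where $|D|^2>Y$, let $\mathcal X_2$ be its complement, and sum over dyadic $V$ with $1\le V\ll N$. The set where $|D|\le1$ contributes $O(Q)$.
\end{proof}

\subsection{Zeros of Dirichlet $L$-functions}
Let $N(\sigma,T,\chi)$ count the zeros $\varrho$ of $L(s,\chi)$ with $\re\varrho\ge\sigma$ and $|\im\varrho|\le T$.

\begin{lemma}\label{lem:density}
For $1/2\le\sigma\le1$ and $T\ge1$,
\[
\sum_{\chi\bmod q}N(\sigma,T,\chi)\ll(qT)^{A(\sigma)(1-\sigma)+\varepsilon},\qquad A(\sigma)=\min\Big\{\frac3{2-\sigma},\frac{12}5\Big\}.
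\]
\end{lemma}
\begin{proof}
See \cite[Theorem 12.1]{Mont} and \cite{Hux}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\chi$ be a character modulo $q$. Put $L^*(s)=L(s,\chi)$ if $\chi\ne\chi_0$, and $L^*(s)=\frac{s-1}{s+1}L(s,\chi)$ otherwise. Let $1/2\le\vartheta\le1$ and $0<\varepsilon<1/4$. If $L(s,\chi)\ne0$ for $\re s>\vartheta$, $|\im s-t|\le2$, then
\[
L^*(\sigma+it)^{\pm1}\ll(q(|t|+2))^\varepsilon\qquad(\vartheta+\varepsilon\le\sigma\le2).
\]
\end{lemma}
\begin{proof}
This is Littlewood's argument \cite[\S14.2]{Tit}. Put $\mathcal L=\log(2q(|t|+2))$ and use discs centred at $2+it$. On the open disc of radius $2-\vartheta$, the function $\log L^*$ is holomorphic and its real part is at most $O(\mathcal L)$. On the disc of radius $1/2$ it is $O(1)$. By the Borel--Carath\'eodory theorem it is $O(\mathcal L)$ on the disc of radius $2-\vartheta-\varepsilon/2$. By the three circles theorem it is $O(\mathcal L^c)$ on the disc of radius $2-\vartheta-\varepsilon$, where $c=c(\varepsilon)<1$.
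\end{proof}

It follows that, for $1\le q,Y\le X$ and $|t|\le X^4$,
\begin{equation}\label{eq:pointwise}
\sum_{n\le Y}\mu(n)\chi(n)n^{-it}\lessapprox Y^\Theta,\qquad
\sum_{n\le Y}\chi(n)n^{-it}\lessapprox Y^\Theta+\frac{1_{\chi=\chi_0}Y}{1+|t|}.
\end{equation}
Indeed, this is trivial if $\Theta=1$. Otherwise apply Perron's formula with height $X^5$ and move to the line $\re s=\Theta+\varepsilon$. The last term comes from the pole of $L(s+it,\chi_0)$.

\subsection{From additive to multiplicative characters}
\begin{lemma}\label{lem:chars}
Let $X\ge2$ and $\alpha=a/q+\beta$, where $(a,q)=1$, $q\le X$ and $|\beta|\le1$. Put $T=1+|\beta|X$ and $Q=qT$. Let $c(n)\lessapprox1$ be supported on $n\ll X$, and put $P_d(\chi,t)=\sum_mc(dm)\chi(m)m^{-it}$. Then
\[
\sum_{n\sim X}c(n)\e(n\alpha)\lessapprox1+\max_{d\mid q}\ \max_{T\le U\le X^4}\Big(\frac dQ\Big)^{1/2}\frac TU\sum_{\chi\bmod q/d}\int_{-U}^U|P_d(\chi,t)|\,dt.
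\]
\end{lemma}
\begin{proof}
Let $w$ agree with the indicator of $(X,2X]$ at the integers and be linear between consecutive integers. It is supported in $[X/2,3X]$ and has total variation $2$. We have
\[
w(y)\e(\beta y)=\frac1{2\pi}\int_\R W(t)y^{-it}\,dt,\qquad W(t)=\int_0^\infty w(y)\e(\beta y)y^{it-1}\,dy.
\]
Trivially $W(t)\ll1$. The first derivative test for $|t|\le|\beta|X$ and the second derivative test for $|t|>|\beta|X$ then give $W(t)\ll T^{-1/2}$. For $|t|\ge40T$ the first derivative test gives $W(t)\ll1/|t|$. Thus $W(t)\ll T^{1/2}/(T+|t|)$. Two integrations by parts give $W(t)\ll X^2t^{-2}$, so the range $|t|>X^4$ contributes $O(1)$ to our sum. Finally,
\[
\e(an/q)=\sum_{d\mid(n,q)}\frac1{\varphi(q/d)}\sum_{\chi\bmod q/d}\tau(\overline\chi)\chi(an/d),
\]
since only $d=(n,q)$ contributes. Use $|\tau(\overline\chi)|\le(q/d)^{1/2}$ and split the range of $t$ dyadically.
\end{proof}

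\section{Minor Arcs: Proof of Theorem \ref{thm:minor}}\label{sec:minor}
Here and in Section \ref{sec:major} we write $\eta=1-\omega$, so that $5/24\le\eta\le1/4$.

\subsection{Trilinear sums}
Part (a) of the next lemma is a version of the trilinear estimate in \cite[Section 3]{MPR}.

\begin{lemma}\label{lem:tri}
In the notation of Lemma \ref{lem:chars}, suppose that $Q\le2X^{1/2}$ and $c=c_1*c_2*c_3$. Here $c_i(n)\lessapprox1$ is supported on $n\asymp M_i$, with $M_i\ge1$ and $M_1M_2M_3\asymp X$. Then
\[
\sum_{n\sim X}c(n)\e(n\alpha)\lessapprox XQ^{-1/2}+X^\xi
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] $\xi=19/24$ and $M_1,M_2,M_3^2\ll X^{5/12}$.
\item[(b)] $\xi=(13+4\Theta)/20$, $M_1,M_2\ll X^{1/2}$, $M_3\ll X^{1/5}$, and $c_3$ is the restriction of $1$ or of $\mu$ to an interval.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $d\mid q$. If $d\mid n_1n_2n_3$, put $d_1=(d,n_1)$, $d_2=(d/d_1,n_2)$ and $d_3=d/(d_1d_2)$. For given $d_1,d_2,d_3$, this says exactly that $n_i=d_im_i$ with $(m_1,d_2d_3)=(m_2,d_3)=1$. So $P_d$ is a sum of $\lessapprox1$ products $D_1D_2D_3$, where $D_i$ has coefficients $\lessapprox1$ supported on $m\asymp M_i/d_i$. Cover $[-U,U]$ by $O(U/T)$ subintervals of length $2T$. By Lemma \ref{lem:chars}, it suffices to show that
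\begin{equation}\label{eq:trigoal}
d^{1/2}\int_{\mathcal X}|D_1D_2D_3|\lessapprox X+Q^{1/2}X^\xi
\end{equation}
for every $(q/d,T)$-family $\mathcal X$ on which $|t|\le X^4$.

(a) Split $D_2$ into $O(1)$ dyadic pieces and apply Lemma \ref{lem:LV} to each. The parameter $Y$ there is $O(X^{2/3})$. On $\mathcal X_1$, apply the Cauchy--Schwarz inequality and use \eqref{eq:MVT} for $D_1D_3$. The contribution to the left side of \eqref{eq:trigoal} is
\[
\lessapprox M_2(M_1M_3)^{1/2}(Q+M_1M_3)^{1/2}\ll X+Q^{1/2}X^{17/24}.
\]
On $\mathcal X_2$, apply H\"older's inequality with exponents $2,4,4$ and use \eqref{eq:MVT} for $D_1$ and $D_3^2$. The contribution is
\[
\lessapprox X^{1/2}(Q+M_1)^{1/2}X^{1/6}(Q+M_3^2)^{1/4}\ll X^{2/3}(Q+X^{5/12})^{3/4}\ll X+Q^{1/2}X^{19/24}.
\]

(b) Since $\mu(d_3m)=\mu(d_3)\mu(m)1_{(m,d_3)=1}$, the bounds \eqref{eq:pointwise} give
\[
D_3(\chi,t)\lessapprox(M_3/d_3)^\Theta+\frac{1_{\chi=\chi_0}M_3/d_3}{1+|t|}.
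\]
With trivial bounds for $D_1$ and $D_2$, the second term contributes $\lessapprox X$. By the Cauchy--Schwarz inequality and \eqref{eq:MVT}, the first contributes
\[
\lessapprox X^{1/2}M_3^{\Theta-1/2}(Q+M_1)^{1/2}(Q+M_2)^{1/2}\ll X^{1/2}M_3^{\Theta-1/2}\big(QX^{1/2}+X/M_3\big)^{1/2}.
\]
This is $\ll Q^{1/2}X^{3/4+(\Theta-1/2)/5}+X$, as required.
\end{proof}

\subsection{Decomposition of $\mu_k$}
The bound in Theorem \ref{thm:minor} increases with $X$, so it suffices to treat the sum over $n\sim X$. We may assume that $X$ is large and $q\le X$. Put $z=(2X)^{1/5}$ and $M(s)=\sum_{n\le z}\mu(n)n^{-s}$. As in Heath-Brown's identity \cite{HB},
\[
\frac1{\zeta(s)}=\sum_{j=1}^5(-1)^{j-1}\binom5j\zeta(s)^{j-1}M(s)^j+\frac{(1-\zeta(s)M(s))^5}{\zeta(s)},
\]
and the coefficients of the last term vanish for $n\le2X$. Raise this to the $k$th power, split each variable dyadically, and omit the variables equal to $1$. On $n\sim X$, this writes $\mu_k$ as a combination, with bounded coefficients, of $\lessapprox1$ convolutions
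\[
c=f_1*\dots*f_J,\qquad J\le9k.
\]
Each $f_i$ is the restriction of $1$ or of $\mu1_{[1,z]}$ to a range $n\sim N_i$, where $N_i\ge1$ and $N:=N_1\cdots N_J\asymp X$. Write $N_i=N^{x_i}$, so that $x_i\ge0$ and $\sum x_i=1$.

If some $x_i\ge\eta$, then $f_i$ is a restriction of $1$, because $\eta>1/5$. Summing over this variable first and using \eqref{eq:typeI} gives the acceptable bound $\lessapprox X^\omega+X/q+q$. From now on we assume that every $x_i<\eta$.

\subsection{Completion of the proof}
By Dirichlet's theorem, $\alpha=a_1/q_1+\beta$ with $(a_1,q_1)=1$, $q_1\le X^{1/2}$ and $|\beta|\le q_1^{-1}X^{-1/2}$. Then $Q=q_1(1+|\beta|X)\le2X^{1/2}$. If $q_1<q/2$, then $|\beta|\ge1/(qq_1)-1/q^2\ge1/(2qq_1)$. In all cases, therefore, $Q\ge\frac12\min\{q,X/q\}$ and
\[
XQ^{-1/2}\ll Xq^{-1/2}+X^{1/2}q^{1/2}.
\]
We apply Lemma \ref{lem:tri} with the fraction $a_1/q_1$ and with
\[
c_1=f_1*\dots*f_{j-1},\qquad c_2=f_{j+1}*\dots*f_J,\qquad c_3=f_j,
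\]
for a suitable $j$.

\smallskip
\noindent\textbf{Case 1: $\omega=19/24$.} If some subsum of the $x_i$ lies in $[5/12,7/12]$, then \eqref{eq:typeII} with $M\asymp X^{5/12}$ gives the result. Otherwise let $j$ be least with $x_1+\dots+x_j\ge5/12$. This sum exceeds $7/12$, and $x_j<5/24$. So Lemma \ref{lem:tri}(a) applies.

\smallskip
\noindent\textbf{Case 2: $\omega=(13+4\Theta)/20$.} Every $x_i$ is less than $1/4$, so $J\ge5$. Reorder the factors so that the four largest $x_i$ occupy the positions $1,2,J-1,J$. All the others are at most $1/5$. Let $j$ be least with $x_1+\dots+x_j>1/2$. Since $x_1+x_2<1/2$ and $x_{J-1}+x_J<1/2$, we have $3\le j\le J-2$. So Lemma \ref{lem:tri}(b) applies. \qed

\section{Major Arcs: Proof of Theorem \ref{thm:uniform}}\label{sec:major}
We bound each character sum in terms of the nearby zeros, and then count zeros. For primes, the analogous use of density estimates is outlined in \cite[Section 2]{MPR}.

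\begin{lemma}\label{lem:major}
Let $X$ be large and $\alpha=a/q+\beta$, with $(a,q)=1$ and $Q=q(1+|\beta|X)\le2X^{2\eta}$. Then $\sum_{n\sim X}\mu_k(n)\e(n\alpha)\lessapprox X^\lambda$.
\end{lemma}
\begin{proof}
Fix a smooth function $v$, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. Let $\widetilde v$ be its Mellin transform. We use Lemma \ref{lem:chars} with $c(n)=\mu_k(n)v(n/X)$. By multiplicativity,
\[
\sum_m\frac{\mu_k(dm)\chi(m)}{m^s}=\frac{E_d(s,\chi)}{L(s,\chi)^k},\qquad
E_d(s,\chi)=\prod_{p^j\|d}\Big(1-\frac{\chi(p)}{p^s}\Big)^{-k}\sum_{l=0}^k\frac{\mu_k(p^{j+l})\chi(p^l)}{p^{ls}}.
\]
Each factor is $O(1)$ for $\re s\ge1/2$, so $E_d\lessapprox1$ there. Mellin inversion gives
\[
P_d(\chi,t)=\frac1{2\pi i}\int_{(2)}\widetilde v(s)\Big(\frac Xd\Big)^s\frac{E_d(s+it,\chi)}{L(s+it,\chi)^k}\,ds.
\]
Let $\vartheta=\vartheta(\chi,t)$ be the maximum of $1/2$ and the real parts of the zeros $\varrho$ of $L(s,\chi)$ with $|\im\varrho-t|\le X^\varepsilon+2$. Thus $\vartheta\le\Theta$. Move the part $|\im s|\le X^\varepsilon$ of the contour to $\re s=\vartheta+\varepsilon$. By Lemma \ref{lem:local} and the rapid decay of $\widetilde v$,
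\[
d^{1/2}P_d(\chi,t)\ll X^{\vartheta(\chi,t)+O(\varepsilon)}.
\]
By Lemma \ref{lem:density}, the pairs with $|t|\le U$ and $\vartheta(\chi,t)\ge\sigma$ have measure $\ll X^{O(\varepsilon)}(qU)^{A(\sigma)(1-\sigma)}$ when $\sigma>1/2$. For $\sigma=1/2$ this bound is trivial. Since $A(\sigma)(1-\sigma)\le1$, the quantity $U^{-1}(qU)^{A(\sigma)(1-\sigma)}$ is largest at $U=T$. Split the values of $\vartheta$ into intervals of length $1/\log X$. As $\varepsilon$ is arbitrary, we obtain
\[
\sum_{n\sim X}\mu_k(n)\e(n\alpha)\lessapprox\max_{1/2\le\sigma\le\Theta}X^\sigma Q^{A(\sigma)(1-\sigma)-1/2}.
\]

We claim that $2\eta A(\sigma)\le1$ for $\sigma\le\Theta$. If $\eta=5/24$, this follows from $A(\sigma)\le12/5$. Otherwise $\eta=(7-4\Theta)/20$, and $\Theta\ge1/2$ gives $6\eta\le2-\Theta\le2-\sigma$, which proves the claim. If the exponent of $Q$ above is at most $0$, the term is at most $X^\Theta$. If it is positive, the term is
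\[
\ll X^{\sigma+2\eta A(\sigma)(1-\sigma)-\eta}\le X^{1-\eta}=X^\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Choose a reduced fraction $a/q$ with $q\le X^{1-2\eta}$ and $|\alpha-a/q|\le q^{-1}X^{2\eta-1}$. Apply Lemma \ref{lem:major} if $q\le X^{2\eta}$, and Theorem \ref{thm:minor} otherwise. In both cases the sum over $n\sim X$ is $\lessapprox X^\lambda$. Summing dyadically gives $\sigma_k\le\lambda$.

A character $\chi$ modulo $q$ is a linear combination of the functions $\e(an/q)$. Hence the Dirichlet series $\sum\mu_k(n)\chi(n)n^{-s}$ of $L(s,\chi)^{-k}$ converges for $\re s>\sigma_k$. So $L(s,\chi)$ has no zeros there, and $\Theta\le\sigma_k$.
\end{proof}

\section{Proofs of Theorems \ref{thm:race}, \ref{thm:upper} and \ref{thm:exact}}\label{sec:partitions}
\subsection{Setup}
Write $p(n)=p_{\mu_k}(n)$ and $F(z)=\sum_{n\ge1}\mu_k(n)z^n$. Then $\Psi=\exp\Phi$, where
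\begin{equation}\label{eq:Phi}
\Phi(z)=\sum_{j=1}^\infty\frac{F(z^j)}j=\sum_{n=1}^\infty b(n)z^n,\qquad\sum_{n=1}^\infty\frac{b(n)}{n^s}=\frac{\zeta(s+1)}{\zeta(s)^k}.
\end{equation}
For $X>0$, put
\[
G(X)=\max_{|z|=e^{-1/X}}|F(z)|,\qquad H(X)=\max_{|z|=e^{-1/X}}\re\Phi(z).
\]
Both functions are non-negative and non-decreasing, and both are $O(e^{-1/X})$ for $X\le1$. Also
\begin{equation}\label{eq:Hcoef}
\max_n|p(n)|e^{-n/X}\le e^{H(X)}\le\sum_{n\ge0}|p(n)|e^{-n/X}.
\end{equation}

Partial summation shows that a uniform bound $S_{\mu_k}(X,\alpha)\ll X^\sigma$ implies $G(X)\ll X^\sigma$ for all $X>0$. Conversely,
\[
S_{\mu_k}(X,\alpha)=\int_0^1F\big(e^{-1/X}\e(\alpha-\beta)\big)\sum_{n\le X}e^{n/X}\e(n\beta)\,d\beta,
\]
and the inner sum is $\ll\min\{X,\|\beta\|^{-1}\}$. Thus
\begin{equation}\label{eq:SG}
S_{\mu_k}(X,\alpha)\ll G(X)\log X\qquad(X\ge2).
\end{equation}

\subsection{From one-sided to two-sided bounds}
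An estimate for $p(n)$ bounds $\re\Phi$ only from above. For a general power series this does not give a bound of the same order for the modulus, as $-z/(1-z)$ shows. Here the Euler factor at $2$ supplies the missing information.

\begin{lemma}\label{lem:twosided}
Let $1/3\le\sigma\le2$, and let $\ell\colon(0,\infty)\to[1,\infty)$ be non-decreasing. If $H(X)\le X^\sigma\ell(X)$ for all $X>0$, then
\[
G(X)\ll X^\sigma\ell(2^{k+1}X)\qquad(X>0),
\]
with an implied constant depending only on $k$. Moreover, without any hypothesis,
\begin{equation}\label{eq:Hlower}
H(X)\gg X^{1/2}(\log X)^{-3/2}\qquad\text{for all large }X.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Phi_1(z)=\sum_{n\text{ odd}}b(n)z^n$. Let $R(X)$ be the maximum of $|\re\Phi_1|$ on $|z|=e^{-1/X}$. By the maximum principle, $R$ is non-decreasing. The function $b$ is multiplicative, and for $j\ge k$,
\[
b(2^j)=2^{-j}\sum_{l=0}^k\binom kl(-2)^l=(-1)^k2^{-j}.
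\]
Summing over the $2^k$th roots of a point $w\ne0$, we therefore find
\[
\sum_{z^{2^k}=w}\Phi(z)=(-1)^k\sum_{j=0}^\infty2^{-j}\Phi_1(w^{2^j}).
\]
Since $\Phi_1$ is an odd function, there is a point $w$ with $|w|=e^{-1/X}$ and $(-1)^k\re\Phi_1(w)=R(X)$. Taking real parts gives
\[
R(X)\le2^kH(2^kX)+\sum_{j\ge1}2^{-j}R(X/2^j)\le2^kH(2^kX)+R(X/2).
\]
As $R(X)\to0$ when $X\to0$, iteration yields
\begin{equation}\label{eq:RH}
R(X)\le2^k\sum_{j\ge0}H(2^{k-j}X).
\end{equation}
For large $X$ this gives $R(X/2^k)\ll1+H(X)\log X$. On the other hand, $|b(n)|=k-1/n\ge1/2$ when $n$ is prime, so Parseval's identity gives $R(X)^2\gg X/\log X$. This proves \eqref{eq:Hlower}.

Under the hypothesis on $H$, \eqref{eq:RH} gives $R(X)\ll X^\sigma\ell(2^kX)$. If $|z|=e^{-1/Y}$ with $Y\ge1$, then $|\re\Phi_1|\le R(2Y)$ on a disc of radius $\gg1/Y$ about $z$. Hence $\Phi_1'(z)\ll YR(2Y)$. Integrating along a radius, we obtain for $|z|=e^{-1/X}$ and $X\ge1$
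\[
\Phi_1(z)\ll1+\int_1^XR(2Y)\frac{dY}Y\ll X^\sigma\ell(2^{k+1}X).
\]
The final bound is trivial for $X\le1$. Lastly, $F(z)=\sum_ju(j)\Phi_1(z^j)$, where
\[
\sum_ju(j)j^{-s}=\frac{(1-2^{-s})^k}{(1-2^{-s-1})\zeta(s+1)}.
\]
Since $\sum|u(j)|j^{-1/3}\ll1$, the bound for $G$ follows.
\end{proof}

\subsection{Small values on the positive axis}
We use repeated logarithmic averaging to suppress the high zeros of $\zeta$, a device familiar from Kaczorowski's work on sign changes \cite{Kac}.

\begin{lemma}\label{lem:small}
Let $0<\varepsilon<1/4$. For every large $X$ there is $Y\in[X,X^{1+\varepsilon}]$ with $\Phi(e^{-1/Y})\le X^{1/3}$.
\end{lemma}
\begin{proof}
Fix $T\ge(e^2+1)e^{4/\varepsilon}$ which is not the ordinate of a zero of $\zeta$. Let $\varrho$ run over the non-trivial zeros with $|\im\varrho|<T$, with multiplicity. None of them is real. Fix $c\in(0,1/4)$ smaller than every $\re\varrho$. Put $J=\lfloor\frac\varepsilon2\log X\rfloor$ and
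\[
B(s)=\Big(\frac{e^s-1}s\Big)^J\prod_\varrho\Big(1+\exp\frac{\pi(s-\re\varrho)}{|\im\varrho|}\Big)^k.
\]
Since $(e^s-1)/s=\int_1^ey^{s-1}dy$, we have $B(s)=\int y^s\,d\nu(y)$ for a positive measure $\nu$. Its mass is $B(0)\ge1$, and for large $X$ it is supported in $[1,X^\varepsilon]$. By \eqref{eq:Phi} and Mellin inversion,
\[
\int\Phi(e^{-1/(Xy)})\,d\nu(y)=\frac1{2\pi i}\int_{(2)}\Gamma(s)\frac{\zeta(s+1)}{\zeta(s)^k}X^sB(s)\,ds.
\]
Move the part $|\im s|\le T$ of the contour to $\re s=c$. No pole is crossed, because the factor of $B$ attached to $\varrho$ vanishes to order $k$ at $\varrho$. On the parts of the new contour with $|\im s|\ge T$ we have $|(e^s-1)/s|\le e^{-4/\varepsilon}$, so $X^sB(s)\ll1$. On the remaining segment, $X^sB(s)\ll X^{c(1+\varepsilon)}\le X^{5/16}$. So the integral is $O(X^{5/16})$, and $\Phi(e^{-1/(Xy)})$ cannot exceed $X^{1/3}$ throughout the support of $\nu$.
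\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
We know that $1/2\le\Theta\le\sigma_k\le1$.

(i) Let $\sigma>\sigma_k$. By \eqref{eq:Phi}, $H(X)\le\sum_jG(X/j)/j\ll_\sigma X^\sigma$. Taking $X=n^{1/(1+\sigma)}$ in \eqref{eq:Hcoef} gives
\begin{equation}\label{eq:pupper}
\log(1+|p(n)|)\ll_\sigma n^{\sigma/(1+\sigma)}.
\end{equation}
This proves (i).

(ii) Fix a sign and $\sigma\in[1/3,1]$. Suppose that $\pm p(n)\le\exp(n^{\sigma/(1+\sigma)})$ for all large $n$. It suffices to show that $\sigma_k\le\sigma$. Take $Y$ from Lemma \ref{lem:small}. We have
\[
|p(n)|=2\max\{\pm p(n),0\}\mp p(n),\qquad n^{\sigma/(1+\sigma)}\le\frac n{2Y}+(2Y)^\sigma.
\]
Hence \eqref{eq:Hcoef} gives
\[
e^{H(X)}\le e^{H(Y)}\le2\sum_{n\ge0}\max\{\pm p(n),0\}e^{-n/Y}+\Psi(e^{-1/Y})\ll Ye^{(2Y)^\sigma}+e^{X^{1/3}}.
\]
So $H(X)\ll X^{\sigma(1+\varepsilon)}$ for large $X$, and therefore for all $X>0$. Lemma \ref{lem:twosided} and \eqref{eq:SG} give $\sigma_k\le\sigma(1+\varepsilon)$. Now let $\varepsilon\to0$.

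(iii) Let $0<\varepsilon<1/4$ and $\sigma=\sigma_k+\varepsilon$. Define $X$ by $X^{(1+\varepsilon)(1+\sigma+\varepsilon)}=N$, and take $Y$ from Lemma \ref{lem:small}. Let $V$ be the number of sign changes. It suffices to prove that $V\gg X^{1/2}(\log X)^{-5/2}$, so we may assume that $V\le X^{1/2}$.

As in the classical proofs of Descartes' rule of signs, we remove the sign changes with a polynomial. There are odd integers $m_1,\dots,m_V\in(0,2N)$ and a choice of sign such that
\[
P(n)=\pm\prod_{j=1}^V(2n-m_j)
\]
satisfies $P(n)p(n)\ge0$ for $0\le n\le N$. Note that $|P(n)|\ge1$ for every integer $n$. For $n>N$ we have
\[
n/Y\ge n^{(\sigma+\varepsilon)/(1+\sigma+\varepsilon)},\qquad\log|P(n)|\le V\log2n\le n^{\sigma/(1+\sigma)}\log2n.
\]
With \eqref{eq:pupper}, this shows that $\sum_{n>N}|P(n)p(n)|e^{-n/Y}\ll1$. By \eqref{eq:Hcoef},
\begin{equation}\label{eq:signs}
e^{H(Y)}\le\sum_{n\ge0}P(n)p(n)e^{-n/Y}+O(1).
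\end{equation}
On the disc $|w-1/Y|\le Y^{-3}$, the derivative of $\Phi(e^{-w})$ is trivially $O(Y^{5/2})$. So $\Psi(e^{-w})\ll\exp(X^{1/3})$ on this disc, and Cauchy's inequality gives, uniformly in $j\ge0$,
\[
\sum_{n\ge0}n^jp(n)e^{-n/Y}\ll j!\,Y^{3j}\exp(X^{1/3}).
\]
The absolute values of the coefficients of $P$ sum to at most $(2N+2)^V$. Thus \eqref{eq:signs} yields
\[
H(X)\le H(Y)\ll V\log X+X^{1/3}.
\]
Comparison with \eqref{eq:Hlower} completes the proof. \qed

\subsection{The remaining deductions}
Theorem \ref{thm:upper} follows from Theorem \ref{thm:exact}(i) and $\sigma_k\le\lambda$. Indeed, \eqref{eq:QRH} gives $\lambda<7/8$, while GRH gives $\lambda=3/4$.

In Corollary \ref{cor:equiv}, the non-vanishing gives $\lambda\le\theta$, and hence the bound. Conversely, the bound and Theorem \ref{thm:exact}(ii) give $\Theta\le\sigma_k\le\theta$.

Theorem \ref{thm:race} is the case $k=1$ of Theorem \ref{thm:exact}, since $1/2\le\sigma_1<7/8$. \qed

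\section{Proof of Theorem \ref{thm:endpoint}}\label{sec:endpoint}
\subsection*{The case $k\ge2$}
Put $A=(k^2-1)/2>0$. Suppose that $\log(1+|p(n)|)\le\delta n^{1/3}(\log n)^{2A/3}$ for all large $n$. For large $X$, the quantity $\delta n^{1/3}(\log n)^{2A/3}-n/(2X)$ is negative when $n>X^2$. When $n\le X^2$, it is at most $O(\delta^{3/2}X^{1/2}(\log X)^A)$. By \eqref{eq:Hcoef}, the hypothesis of Lemma \ref{lem:twosided} holds with $\sigma=1/2$ and
\[
\ell(X)=C'+C_k\delta^{3/2}(\log(2+X))^A,
\]
where $C'$ is a constant and $C_k$ depends only on $k$. Thus $G(X)\ll\delta^{3/2}X^{1/2}(\log X)^A$ for large $X$. On squarefree integers $|\mu_k|$ agrees with the divisor function $d_k$, so Parseval's identity gives
\[
G(X)^2\gg\sum_{n\le X}\mu(n)^2d_k(n)^2\gg X(\log X)^{2A}.
\]
Hence $\delta\gg1$, as claimed.

\subsection*{Setup for $k=1$}
Suppose that either assertion for $k=1$ fails. By \eqref{eq:Hcoef} and Lemma \ref{lem:twosided}, or by partial summation, there is a constant $C$ with
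\begin{equation}\label{eq:hyp}
G(X)\le CX^{1/2}\qquad(X>0).
\end{equation}
Then \eqref{eq:SG} gives $\Theta\le\sigma_1\le1/2$, so GRH holds. We shall transfer \eqref{eq:hyp} through the functional equation and obtain a false bound for Kloosterman sums. The use of almost periodicity to carry a bound for a sum over zeros from large to small arguments goes back to Ingham \cite{Ing} and Jurkat \cite{Jur}, in their work on the Mertens conjecture.

\subsection*{Gauss sums and Kloosterman sums}
From now on $p$ denotes a prime. Let $q$ be a product of $r$ distinct primes, each larger than a suitable absolute constant. With sums over the primitive characters modulo $q$, put
\[
g(n)=\frac1{\varphi(q)}\sideset{}{^*}\sum_\chi\tau(\overline\chi)\chi(n),\qquad
h(n)=\frac1{\varphi(q)\sqrt q}\sideset{}{^*}\sum_\chi\tau(\overline\chi)^2\chi(n).
\]
Let $c_p$ be the inverse of $q/p$ modulo $p$, and let $\Kl(n;p)=\sum_{xy\equiv n\bmod p}\e((x+y)/p)$. The Chinese remainder theorem and orthogonality give
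\begin{align}
g(n)&=\prod_{p\mid q}\Big(\e\Big(\frac{c_pn}p\Big)+\frac1{p-1}-\frac p{p-1}1_{p\mid n}\Big),\label{eq:g}\\
h(n)&=\prod_{p\mid q}\frac1{\sqrt p}\Big(\Kl(c_p^2n;p)-\frac1{p-1}\Big)\qquad\text{if }(n,q)=1.\notag
\end{align}
The Kloosterman sums are real, and their classical moments \cite[\S4.4]{Iw} are
\[
\sum_{n=1}^{p-1}\Kl(n;p)^2=p^2-p-1,\qquad\sum_{n=1}^{p-1}\Kl(n;p)^4=2p^3-3p^2-3p-1.
\]
So $\max_{p\nmid n}|\Kl(n;p)|\ge(\sqrt2-o(1))\sqrt p$, and therefore $\max|h|\ge(4/3)^r$.

For $j\in\{0,1\}$, let $g_j(n)=\frac12(g(n)+(-1)^jg(-n))$, and define $h_j$ likewise. This restricts the sums to characters with $\chi(-1)=(-1)^j$. Choose $j$, and $a$ coprime to $q$, to maximize $|h_j(a)|$. Then
\begin{equation}\label{eq:hlarge}
|h_j(a)|\ge\tfrac12(4/3)^r.
\end{equation}

For squarefree $d$ we have $\sum_{d\mid n}\mu(n)z^n=\mu(d)\sum_{l\mid d^\infty}F(z^{dl})$. By \eqref{eq:hyp}, on $|z|=e^{-1/X}$ this has modulus at most $CX^{1/2}\prod_{p\mid d}(\sqrt p-1)^{-1}$. Put
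\[
f(u)=e^{-u/2}\sum_{n\ge1}\mu(n)g_j(an)\exp(-ne^{-u}).
\]
Expanding the product \eqref{eq:g}, we find that for every real $u$,
\begin{equation}\label{eq:fbound}
|f(u)|\le C\prod_{p\mid q}\Big(1+\frac1{p-1}+\frac p{(p-1)(\sqrt p-1)}\Big)\le C(5/4)^r.
\end{equation}

\subsection*{The functional equation}
Let $\overline n$ denote the inverse of $n$ modulo $q$, and set
\[
D(s)=\sum_{n\ge1}\frac{\mu(n)g_j(an)}{n^s},\qquad D^*(s)=\sum_{(n,q)=1}\frac{\mu(n)h_j(a\overline n)}{n^s}.
\]
Both are finite linear combinations of reciprocals of $L$-functions. If $\chi$ is primitive and $\chi(-1)=(-1)^j$, then $\tau(\chi)\tau(\overline\chi)=(-1)^jq$ and
\[
L(s,\chi)=\frac{\tau(\chi)}{i^j\sqrt q}\,q^{1/2-s}\Delta(s)L(1-s,\overline\chi),\qquad
\Delta(s)=\pi^{s-1/2}\frac{\Gamma((1-s+j)/2)}{\Gamma((s+j)/2)}.
\]
Hence $D^*(1-s)=i^jq^{1/2-s}\Delta(s)D(s)$. Define
\[
K(s)=e^{(s-1/2)^2/16}\frac{\Delta(s)}{\Gamma(s)},\qquad
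E(s)=e^{(s-1/2)^2/16}D^*(1-s)=i^jq^{1/2-s}K(s)\Gamma(s)D(s).
\]
For $c\in\{3/4,-1\}$, put
\[
I_c(u)=\frac1{2\pi i}\int_{(c)}E(s)e^{(s-1/2)u}\,ds.
\]

\subsection*{The two vertical integrals}
The function $f$ is bounded and decays faster than any exponential as $u\to-\infty$. So the identity
\begin{equation}\label{eq:laplace}
\Gamma(s)D(s)=\int_\R f(v)e^{-(s-1/2)v}\,dv
\end{equation}
extends from $\re s>1$ to $\re s>1/2$. The function $K$ is holomorphic, with Gaussian decay, in $1/4\le\re s\le3/4$. Therefore
\[
K^\vee(v):=\frac1{2\pi i}\int_{(3/4)}K(s)e^{(s-1/2)v}\,ds\ll e^{-|v|/4},
\]
with an absolute implied constant. By \eqref{eq:laplace} and \eqref{eq:fbound},
\begin{equation}\label{eq:Iright}
I_{3/4}(u)=i^j\int_\R K^\vee(u-\log q-v)f(v)\,dv\ll C(5/4)^r
\end{equation}
for all real $u$, again with an absolute implied constant.

On the line $\re s=-1$ we integrate the series for $D^*(1-s)$ term by term, and get
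\[
I_{-1}(u)=\frac2{\sqrt\pi}\sum_{(n,q)=1}\frac{\mu(n)h_j(a\overline n)}{\sqrt n}e^{-4(u+\log n)^2}.
\]
Thus $I_{-1}(u)\to0$ as $u\to+\infty$. Also $|h_j(a\overline n)|\le|h_j(a)|$, and $\sum_{n\ge2}n^{-1/2-4\log n}\le\zeta(3)-1<1/4$. So
\begin{equation}\label{eq:Ileft}
|I_{-1}(0)|\ge\tfrac12|h_j(a)|.
\end{equation}

\subsection*{Final steps}
By GRH, the poles of $E$ in $-1\le\re s\le3/4$ lie at zeros $1/2+i\gamma$ of $L$-functions modulo $q$. By \eqref{eq:laplace}, $\Gamma(s)D(s)\ll_{q,C}(\re s-1/2)^{-1}$ for $1/2<\re s\le1$. Hence these poles are simple, and the residues $R_\gamma$ of $E$ satisfy $R_\gamma\ll_{q,C}|K(1/2+i\gamma)|$. In particular, $\sum|R_\gamma|<\infty$.

There are arbitrarily large $T$ such that $(L'/L)(\sigma\pm iT,\chi)\ll_q(\log T)^2$ for $-1\le\sigma\le2$ and all primitive $\chi$ modulo $q$. It suffices to keep $\pm T$ at distance $\gg_q1/\log T$ from all the ordinates \cite[Chapters 16 and 19]{Dav}. On these segments $1/L\ll\exp(O_q((\log T)^2))$, which is negligible against the Gaussian factor in $E$. The residue theorem now gives
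\[
Z(u):=I_{3/4}(u)-I_{-1}(u)=\sum_\gamma R_\gamma e^{i\gamma u}.
\]
This series converges absolutely. By Dirichlet's approximation theorem, there is a sequence $u_m\to+\infty$ with $Z(u_m)\to Z(0)$. Since $I_{-1}(u_m)\to0$, the bound \eqref{eq:Iright} gives $Z(0)\ll C(5/4)^r$, and hence $I_{-1}(0)\ll C(5/4)^r$. With \eqref{eq:hlarge} and \eqref{eq:Ileft}, we conclude that
\[
(4/3)^r\ll C(5/4)^r,
\]
with an absolute implied constant. This is false for large $r$. So \eqref{eq:hyp} cannot hold, and the theorem follows. \qed

\end{document}
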